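# Nucleation and provably efficient exploration of planted glassy landscapes with memory dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Pei and Di Ventra suggest that spins coupled to memory variables solve a fully frustrated $3d$ tiling glass of $N$ spins in about $N^{4.1}$ sweeps. To our knowledge, the best proven bound for any exact solver is $\exp O(N^{2/3})$. Here, we introduce a different memory dynamics and prove that it solves the glass assembled from randomly rotated fully frustrated cubes in $O(N^{1/3})$ sweeps, or $O(N)$ operations. The problem remains solvable in polynomial time when a small constant fraction of the cubes is mirrored or otherwise replaced. With open boundaries, we prove that every tiling ensemble can be solved and sampled in time $\exp o(N^{2/3})$. This includes the standard ensemble, in which half of the cubes are mirrored, and for which a polynomial bound remains open.

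## I. Introduction

Spin glasses are a common testing ground for methods of non-convex optimization. We consider the Hamiltonian

$$H=-\sum_{ij}J_{ij}s_is_j, \tag{1}$$

with $N=L^3$ spins $s_i=\pm1$ on a cubic lattice and nearest-neighbor couplings $J_{ij}=\pm1$. Ground states of $3d$ glasses are NP-hard to find [1]. Exact methods that enumerate the spins on a cross-section take time $2^{O(L^2)}$, and for arbitrary couplings this scaling is believed to be optimal [2].

Typical instances may be easier, and solvers are usually compared on ensembles with a planted ground state. Among the hardest on the cubic lattice are the tiling glasses of Hamze *et al.* [3,4]. When built from fully frustrated (FF) cubes, they are far more difficult for Monte Carlo methods than the Edwards–Anderson model.

Following earlier work on memcomputing [5], Pei and Di Ventra coupled continuous spins to memory variables on the bonds [6]. They fitted a median time-to-solution (TTS) of $N^{4.1}$ sweeps for FF glasses with $N\le640$, and $N^{0.79}$ sweeps for partially frustrated (PF) ones. Power laws have since been fitted for fully connected planted glasses as well [7]. However, none of these fits has been proven to hold asymptotically. Efficient methods are known for approximate optimization of tiling glasses [8] and, given some side information, for near-optimal statistical estimation on lattices [9]. Neither guarantees an exact ground state.

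Here, we prove bounds on the exact TTS. We use the fact that the ground states of an FF cube have a *handedness*, which rotations preserve. This leads to a memory dynamics in which a seed of fifteen cubes can grow into the planted state at constant speed. For ensembles without a preferred handedness, we obtain a weaker bound from an entropy argument. All results are analytical, with proofs in the Supplementary Material (SM).

## II. Memory dynamics

Let $L$ be even, with periodic boundaries unless stated otherwise. A *tile* is a unit cube whose lowest corner has three coordinates of equal parity. Every bond lies in one tile, and every site in two.

A *tiling ensemble* is given by a law $\pi$ on sign patterns $K$ of the twelve bonds of a tile, each pattern having the all-up state as a ground state. We draw $K$ independently on every tile, draw $s^*$ uniformly, and set

$$J_{ij}=K_{ij}s_i^*s_j^*. \tag{2}$$

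Since $s^*$ minimizes the energy of every tile, the ground states of $H$ are exactly the configurations that do so.

In an FF tile, all six faces are frustrated. Each ground state violates three mutually skew bonds, which we call a *triple*. There are eight triples, and under rotations they split into two mirror-image classes of four, which we call right- and left-handed. The four right-handed triples partition the twelve bonds (SM A).

We write FF($q$) for the ensemble in which $K=-1$ on one triple, chosen uniformly from the left-handed class with probability $q$ and from the right-handed class otherwise. Randomly rotating a fixed cube gives FF(0). The standard generator [3,4] also applies reflections, and gives FF(1/2). Reference [6] describes its cubes as randomly rotated but cites Ref. [3] for the construction. We have not established which of the two ensembles it simulated.

We attach a memory variable $\mu_T\in[-1,1]$ to each right-handed triple $T$, and write $\mu_{ij}$ for the variable of the triple containing the bond $ij$. The relaxed spins $\sigma_i\in[-1,1]$ and the memories evolve as

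$$
\begin{aligned}
\dot\sigma_i&=\sum_j\mu_{ij}J_{ij}\sigma_j,\\
\dot\mu_T&=\sum_{ij\in T}J_{ij}\sigma_i\sigma_j+\sum_{T'\ne T}[-\mu_{T'}]_+-\prod_{T'\ne T}[\mu_{T'}]_+ .
\end{aligned}\tag{3}
$$

Here $[z]_+=\max(z,0)$, the index $T'$ runs over the other three right-handed triples of the same tile, and all variables are clipped at $\pm1$.

The first term of $\dot\mu_T$ is the learning term of Ref. [6], summed over a triple. In that work the memory damps the spins. Here it multiplies the coupling and may become negative, so it can reverse a bond that ought to be violated. The other two terms encode that exactly one triple per tile is violated. Equations (3) are thus a continuous form of constraint propagation [10].

A *run* starts with all variables at zero, except for a *seed*. We pick a tile at random and set one of its spins to $+1$. In this tile and in each of the fourteen nearest tiles, we set one randomly chosen memory to $-1$.

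## III. Dynamical nucleation

Before stating the bounds, we describe why a seed can grow. With probability $4^{-15}$, all fifteen guesses match the planted triples. The dynamics is then monotone, and no variable ever moves away from its planted value, up to a global spin flip (SM B).

The tiles form a body-centered cubic lattice, in which neighbors share a corner. We call a tile *solved* when its spins and memories have reached their planted values. A tile becomes solved once it knows the spins on a face, or on a corner and its three neighbors. These rules alone stall on the facets of a rhombic dodecahedron, where each new tile sees only one bond of known spins.

Disorder removes this obstruction. With probability $1/4$, the known bond is violated in the planted state, and this identifies the triple immediately. Such tiles act as nucleation sites, from which the facet fills as in bootstrap percolation [11]. The probability of stalling at radius $n$ is summable in $n$, so a finite seed grows indefinitely with positive probability (SM C). Growth from a seed is also familiar from spatially coupled inference [12], although there the seed is built into the instance.

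## IV. Finding a glassy ground state

Below, $C$ and $c$ denote positive constants independent of $L$, and $L$ is sufficiently large. A sweep is one Euler step of all variables.

**Theorem 1.** *For all but a fraction $\exp(-cL^{1/16})$ of FF(0) instances, a run of Eqs. (3) reaches $\sigma=\pm s^*$ by time $CL$ with probability at least $c$. This holds in continuous time and for forward Euler integration with step $1/k$, for any integer $k\ge1$. With restarts, the expected TTS on these instances is $O(N^{1/3})$ sweeps. An event-driven integration takes $O(N)$ expected operations.*

The proof is in SM D. The solver need not be told the position of the tiles or their handedness, since it can guess among the eight possibilities at each restart.

Both orders are optimal for recovering $s^*$. Writing the answer takes $N$ operations. Moreover, the couplings in two vertex-disjoint neighborhoods of $i$ and $j$ carry no information about $s_i^*s_j^*$. A local dynamics initialized independently of $J$ therefore needs $\Omega(L)$ sweeps.

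Polynomial solvability does not require perfect handedness.

**Theorem 2.** *There is a constant $q_0>0$ with the following property. Starting from FF(0), replace each pattern independently, with probability $q\le q_0$, by a pattern from any other tiling ensemble. Then a deterministic polynomial-time algorithm finds a ground state with probability at least $1-2/N$, without being told which tiles were replaced.*

The proof (SM E) uses the growth mechanism to show that right-handed solutions are locally unique, and then repairs the regions containing replaced tiles.

The constant $q_0$ is small, so Theorem 2 does not reach FF(1/2). Our last result does, provided the boundaries are *open*, meaning that we keep only the tiles contained in the box $\{0,\dots,L-1\}^3$.

**Theorem 3.** *Fix any tiling ensemble with rational weights and open boundaries. For every $\eta>0$, there is a randomized algorithm running in time $2^{\eta L^2}$ whose output law is within total variation distance $o(1)$ of $P(s^*\mid J)$, on average over $J$. In particular, it returns an exact ground state with probability $1-o(1)$.*

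For FF(1/2), $P(s^*\mid J)$ is uniform over all ground states, so the algorithm samples the zero-temperature equilibrium measure. It fixes the spins slab by slab while looking one slab ahead. We show in SM F that the more distant couplings carry only $o(L^2)$ bits of additional information about the spins being fixed. No decay of correlations is assumed.

For completeness, the PF glasses of Ref. [6] have an elementary solution. A tile with four frustrated faces has two ground states $g,g'$ up to a global flip [3]. Divide its corners into two groups according to the sign of $g_ig_i'$. The tile is minimized exactly when $s_is_j=g_ig_j$ for all $i,j$ in the same group. These pairwise constraints are solved by breadth-first search in $O(N)$ operations.

## V. Conclusions

We have shown that a local memory dynamics, with no tuned coefficients, solves a $3d$ glass made entirely of randomly rotated FF cubes in an optimal $O(N^{1/3})$ sweeps. Polynomial solvability survives a positive density of other tiles. With open boundaries, all tiling ensembles can be solved and sampled in time $2^{o(L^2)}$.

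These statements are asymptotic. The prefactors in our proofs are very large, and we claim no advantage at currently simulated sizes. The algorithms of Theorems 2 and 3 are discrete, and none of our results covers the Edwards–Anderson model. The main open case is FF(1/2) with periodic boundaries, for which we have not improved on $2^{O(L^2)}$.

# Supplementary Material

## SM A: The Fully Frustrated Cube

Let

$$v_1=(1,1,1),\quad v_2=(1,-1,-1),\quad v_3=(-1,1,-1),\quad v_4=(-1,-1,1).$$

The tile centered at $x$ has corners $x\pm v_\alpha/2$, which we label $\pm\alpha$. It shares the corner $\pm\alpha$ with the tile $x\pm v_\alpha$.

The bonds join $+\alpha$ to $-\beta$ for $\alpha\ne\beta$. We represent such a bond by the arc $\alpha\to\beta$ on $\{1,2,3,4\}$. A face has corners $+\alpha,+\beta,-\gamma,-\delta$ with distinct indices, and its bonds are the four arcs from $\{\alpha,\beta\}$ to $\{\gamma,\delta\}$.

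In an FF tile, every face contains an odd number of violated bonds. Each bond lies in two faces, so at least three bonds are violated, with equality exactly when each face contains one. Such a set of bonds is a pairing of the six faces into adjacent pairs, and there are eight pairings.

A directed triangle crosses from $\{\alpha,\beta\}$ to $\{\gamma,\delta\}$ exactly once. The eight triples are therefore the eight directed triangles. We define the right-handed ones to be

$$(123),\quad(142),\quad(134),\quad(243).$$

These are the consistently oriented faces of a tetrahedron, and they contain every arc exactly once.

A rotation of the cube either permutes the $v_\alpha$ evenly, or permutes them oddly and changes their sign. Even permutations act transitively on the four listed triangles. An odd permutation reverses their orientation, and the sign change reverses it again. Thus rotations preserve handedness, while inversion exchanges the two classes.

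The four bonds of a face belong to four different right-handed triples. The three bonds at a corner belong to three different ones, because bonds in a triple share no corner.

## SM B: Monotonicity of the Memory Dynamics

Consider FF(0), and let $T^*$ denote the planted triple of a tile. Set $u_i=s_i^*\sigma_i$, $w_{T^*}=-\mu_{T^*}$, and $w_T=\mu_T$ for $T\ne T^*$. In the region $u,w\ge0$, Eqs. (3) become

$$
\dot u_i=\sum_jw_{ij}u_j,\qquad
\dot w_{T^*}=\sum_{ij\in T^*}u_iu_j+\prod_{T\ne T^*}w_T,\qquad
\dot w_T=\sum_{ij\in T}u_iu_j+w_{T^*}\quad(T\ne T^*). \tag{4}
$$

A correct seed starts in this region, after replacing $s^*$ by $-s^*$ if necessary. All rates in Eq. (4) are nonnegative, so its clipped solution is nondecreasing and stays in the region. It therefore also solves Eqs. (3), whose solution is unique because a Lipschitz field projected onto a box has unique trajectories [13]. For Euler integration, the same monotonicity follows by induction.

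A tile is solved when all its $u_i$ and $w_T$ equal 1. We claim that a tile $x$ is solved within five time units of either condition below being met.

* **Rule 1.** The tiles $x+v_\alpha$ and $x-v_\beta$ are solved, and the arc $\alpha\to\beta$ belongs to the planted triple of $x$.
* **Rule 2.** The four tiles $x+\epsilon_\alpha v_\alpha$, $\alpha=1,\dots,4$, are solved, for some signs $\epsilon_\alpha$ that are not all equal.

Any variable whose rate is at least 1 saturates within one time unit. Under Rule 1, $w_{T^*}$ saturates in one unit, and the other memories in the next.

Under Rule 2, the four known corners form a face, or a corner with its three neighbors. By SM A, at least three memories saturate in one unit. Equation (4) then saturates the fourth in the next, whether or not it is $w_{T^*}$.

In both cases the spins saturate within three more units, since the cube has diameter three. The same argument shows that the fifteen tiles of a correct seed are solved by time 7.

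The rules also have a static version. Call $s$ a *right-handed solution* on a set of tiles if it violates exactly one right-handed triple, and nothing else, in each of them. If such a solution agrees with $s^*$ on the neighbors named in either rule, then it violates $T^*$ in the tile $x$. It therefore agrees with $s^*$ on $x$.

## SM C: Growth of the Nucleus

A displacement between tiles can be written as $x=\sum_\alpha x_\alpha v_\alpha$ with integer coefficients, uniquely up to adding the same integer to all four. Define the norm

$$|x|=\max_\alpha x_\alpha-\min_\alpha x_\alpha.$$

In Cartesian coordinates $(X,Y,Z)$, it equals $\tfrac12\max(|X|+|Y|,|Y|+|Z|,|Z|+|X|)$. The ball $B_n=\{|x|\le n\}$ contains $(n+1)^4-n^4$ tiles, and $B_1$ is the seed. We write $B_n(y)$ for the ball centered at $y$.

Represent the tiles of the shell $B_n\setminus B_{n-1}$, $n\ge2$, with $\min x_\alpha=0$ and $\max x_\alpha=n$. Divide the shell into *pieces* by specifying which coefficients equal $0$ and which equal $n$. The remaining $d$ coefficients are *free*, and range over $1,\dots,n-1$. There are 12 squares ($d=2$), 24 segments ($d=1$), and 14 single tiles ($d=0$).

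Suppose $B_{n-1}$ is solved, and treat the pieces in order of decreasing $d$. If $x_\alpha=0$, then $x+v_\alpha$ lies in $B_{n-1}$ when $x_\alpha$ is the only zero coefficient, and in a piece of larger $d$ otherwise. The same holds for $x-v_\beta$ when $x_\beta=n$. We may therefore assume that all these neighbors are solved.

For each piece, fix one such pair $\alpha,\beta$. Call a tile *primed* if its planted triple contains $\alpha\to\beta$. Tiles are primed independently with probability $1/4$. Within a piece, the rules give the following:

1. Every primed tile becomes solved.
2. A tile becomes solved if it has a solved neighbor along each of the $d$ free directions.

Call the shell *good* if these two steps fill every piece. This event depends only on the patterns in the shell.

**Lemma 1.** *Shell $n$ fails to be good with probability at most $Ce^{-c\sqrt n}$. Moreover,*

$$\theta=\prod_{n\ge2}P(\text{shell }n\text{ is good})>0.$$

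*Proof.* Put $k=n-1$. A single tile always fills. A segment fills if it contains a primed tile, which fails with probability $(3/4)^k$.

For squares, we use the usual bootstrap argument [11]. A filled rectangle extends by an adjacent row or column of the same length whenever that row or column contains a primed tile. Growing from a primed corner, a square of any size fills using only its own tiles with probability at least

$$\theta_0=\tfrac14\prod_{j\ge1}\big(1-(3/4)^j\big)^2>0.$$

Let $\lambda=\lfloor\sqrt k\rfloor$. A $k\times k$ square contains $\lambda^2$ disjoint squares of side $\lambda$. It fills if one of them fills and every horizontal and vertical interval of $\lambda$ tiles contains a primed tile. The failure probability is therefore at most

$$(1-\theta_0)^{\lambda^2}+2k^2(3/4)^\lambda.$$

A union bound over the pieces proves the first claim. Each factor in $\theta$ is positive, since all tiles of a shell may be primed. The failure probabilities are summable, so $\theta>0$. ∎

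## SM D: Time-to-solution

We now prove Theorem 1, using Janson's form of Hoeffding's inequality [14]. If $m$ variables with values in $[0,b]$ have a dependency graph of maximum degree $\Delta$, their sum $S$ satisfies

$$P(|S-\mathbb ES|\ge t)\le2\exp\!\Big(-\frac{2t^2}{(\Delta+1)mb^2}\Big). \tag{5}$$

Set $\ell=\lfloor L^{1/8}\rfloor$, so that balls of radius $\ell$ do not wrap around the lattice. Let $R(x)$ be the largest $n\in\{2,\dots,\ell\}$ for which shell $n$ around $x$ is not good, with $R(x)=1$ if there is none. Put $W(x)=|B_{R(x)+1}|$.

These variables depend only on $B_\ell(x)$. We have $W\le C\ell^3$, and Lemma 1 gives $\mathbb EW\le C$. Consider three events.

* **(a)** Every tile has $R(x)<\ell$. By Lemma 1, this fails with probability at most $CNe^{-c\sqrt\ell}$.
* **(b)** At least a fraction $\theta/2$ of the tiles have $R(x)=1$. Different shells around a tile are independent, so $P(R(x)=1)\ge\theta$. Equation (5), with $\Delta=O(\ell^3)$, bounds the failure probability by $2e^{-cN/\ell^3}$.
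* **(c)** On every closed line $\{x+jv_\alpha:0\le j<L\}$, the sum of $W$ is at most $L(\mathbb EW+1)$. Equation (5), with $\Delta=O(\ell)$ and $b=C\ell^3$, bounds the failure probability by $CNe^{-cL/\ell^7}$.

All three hold except with probability $\exp(-cL^{1/16})$. Fix such an instance. With probability at least $4^{-15}\theta/2$, a random seed is correct and is centered at a tile $x_0$ with $R(x_0)=1$. Then $B_{R(x_0)}(x_0)$ is solved by time 7.

Suppose that $B_{R(x)}(x)$ is solved, and let $m\le\ell$. All shells around $x$ with radii in $(R(x),m]$ are good. As long as $B_m(x)$ contains unsolved tiles, one of them thus satisfies Rule 1 or Rule 2. Hence $B_m(x)$ is solved within a further time $5|B_m|$.

For a neighbor $y=x+v_\alpha$, take $m=R(y)+1$, which is allowed by (a). Since $B_{R(y)}(y)\subset B_m(x)$, the ball $B_{R(y)}(y)$ is solved within a further time $5W(y)$.

The vectors $v_1,v_2,v_3$ generate the lattice of tiles. Every tile can therefore be reached from $x_0$ along parts of three closed lines. By (c), it is solved by time

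$$7+15L(\mathbb EW+1)\le CL.$$

Restarting at this timeout requires $O(1)$ runs on average. Success is checked by testing that every tile is minimized.

To count operations, use the Euler step 1, for which all variables remain in $\{0,\pm1\}$. Recompute a variable only when one of its inputs has changed. End the run when nothing changes, or when a nonzero variable is about to change. By SM B, the latter never happens with a correct seed. Each variable changes at most once and affects $O(1)$ others, so every run costs $O(N)$ operations. ∎

## SM E: Glasses with Defects

### 1. Local uniqueness

**Lemma 2.** *In FF(0) on the infinite lattice, the following holds with probability tending to 1 as $M\to\infty$. Every right-handed solution on $B_{3M}$ equals $s^*$ or $-s^*$ on $B_M$.*

*Proof.* Write $t_i=s_is_i^*$, so that $s$ violates a bond exactly when $K_{ij}t_it_j=-1$. Call a tile *discordant* if $t$ is not constant on it.

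Each bottom spin of a tile is a top spin of another tile. Call it an *input* if the first tile lies in $B_{3M}$ and the second does not. There are $m=O(M^2)$ inputs. Fix $t$ on them, and visit the tiles in order of increasing height, revealing each pattern upon arrival.

On arrival, $t$ is already known on the bottom face. A right-handed solution must violate exactly one bond of this face. If it does, that bond fixes the triple and hence the top spins. If it does not, we stop. When $t$ is constant on the face, the resulting $t$ is constant on the tile.

Otherwise, $t$ changes sign across two or four bonds of the face. We can continue only if there are two such bonds and one of them has $K=-1$. The bond with $K=-1$ is uniform among the four and independent of the past, so this has conditional probability at most $1/2$.

The probability of passing $m+M$ discordant tiles is therefore at most $2^{-m-M}$. We take a union bound over the $2^m$ values of the inputs. With probability at least $1-2^{-M}$, every right-handed solution has $O(M^2)$ discordant tiles.

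Let $a=\lceil M^{1/4}\rceil$. There are at least $|B_M|/|B_{2a}|\ge cM^{9/4}$ disjoint balls $B_a(y)$ with $y\in B_M$. For large $M$, each solution therefore has one such ball without discordant tiles. The ball is connected through shared corners, so the solution equals $\pm s^*$ on it.

By Lemma 1, all shells of radii $a<n\le2M$ around all $y\in B_M$ are good, except with probability $CM^4e^{-cM^{1/8}}$. The static rules of SM B then extend the agreement to $B_{2M}(y)$. This ball contains $B_M$ and is contained in $B_{3M}$. ∎

### 2. Local estimates

We now prove Theorem 2. Fix a large constant $M$, and divide the lattice into a grid of rectangular blocks with sides between $M/8$ and $M/4$. Assign each bond to the block of its lower endpoint. Two blocks are adjacent if they touch, including at corners.

For each block, choose a tile $y$ with a corner in it. All bonds of the block lie in tiles of $B_M(y)$. Search exhaustively for a right-handed solution $s$ on $B_{3M}(y)$, and set $\hat b_{ij}=s_is_j$ on the bonds of the block. If none exists, set $\hat b_{ij}=1$.

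Call the block *spoiled* if $B_{3M}(y)$ contains a replaced tile, or if the conclusion of Lemma 2 fails there for the patterns before replacement. On unspoiled blocks, $\hat b_{ij}$ equals $b^*_{ij}=s_i^*s_j^*$. The probability of being spoiled can be made smaller than any $\varepsilon>0$ by choosing first $M$ and then $q_0$.

Each of these balls meets at most $\Delta$ others, with $\Delta$ independent of $M$. Any $k$ given blocks are thus all spoiled with probability at most $\varepsilon^{k/(\Delta+1)}$. There are at most $N(26e)^m$ connected sets of $m$ blocks, each with $2^m$ subsets. For sufficiently small $\varepsilon$,

$$N\sum_{m\ge\ln N}\big(52e\,\varepsilon^{1/(3\Delta+3)}\big)^m\le\frac2N.$$

With probability at least $1-2/N$, we therefore have the following property.

**(S)** Every connected set of blocks, of which at least a third are spoiled, has fewer than $\ln N$ blocks.

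### 3. Repair

This step adapts the cluster argument for minimum-weight decoding [15]. Efficient local searches for that decoding problem are given in Ref. [16].

Regard the $b_{ij}=\pm1$ as independent variables, subject to two kinds of constraints. Their product around each plaquette must be $+1$, and $-\sum J_{ij}b_{ij}$ on each tile must equal the ground-state energy of that tile. The assignment $b^*$ satisfies all constraints, and each constraint involves only mutually adjacent blocks.

Let $D(b)$ be the set of blocks on which $b$ differs from $\hat b$. Order the constraints, and call $b$ *$k$-optimal* if it minimizes $|D(b)|$ subject to the first $k$ of them. In particular, $\hat b$ is 0-optimal.

Let $b$ be $k$-optimal and $b'$ be $(k+1)$-optimal. Consider the connected components $\Gamma$ of $D(b)\cup D(b')\cup D(b^*)$. Outside them the three assignments agree, and each constraint meets at most one component. We can therefore exchange assignments on a component while preserving every constraint that both satisfy. Optimality gives

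$$|D(b)\cap\Gamma|\le|D(b')\cap\Gamma|\le|D(b^*)\cap\Gamma|. \tag{6}$$

All blocks of $D(b^*)$ are spoiled, so (S) implies $|\Gamma|<\ln N$.

If $b$ satisfies constraint $k+1$, it is already $(k+1)$-optimal. Otherwise that constraint meets a component $\Gamma$. Using $b'$ on $\Gamma$ and $b$ elsewhere satisfies the first $k+1$ constraints, and by Eq. (6) it is optimal.

We can thus find a $(k+1)$-optimal assignment by trying all modifications of $b$ on connected sets of fewer than $\ln N$ blocks. Since $M$ is constant, there are $N^{O(1)}$ candidates. After $O(N)$ steps, we obtain an optimal $b$ satisfying all constraints.

It remains to check the loops that wind around the lattice. By the same exchange argument, every component of $D(b)\cup D(b^*)$ has diameter $O(\log N)$. Restrict $bb^*$ to one component, and set it to 1 elsewhere. Its product is $+1$ around every plaquette, and also around three straight winding loops chosen to avoid the component. Its product is therefore $+1$ around every loop.

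The same then holds for $b$, so $b_{ij}=s_is_j$ for a configuration $s$ that can be read off along a spanning tree. This configuration minimizes every tile. ∎

## SM F: Sampling General Tiling Glasses

We prove Theorem 3. Look-ahead sampling is a standard technique [17], as is the relation between relative entropy and the cost of importance sampling [18]. The new ingredient is Lemma 3 below. Logarithms and entropies in this section are in base 2.

### 1. The look-ahead sampler

Since $s^*$ is uniform, its law given the couplings is

$$P(s\mid J)\propto\prod_{\text{tiles }x}\pi\big((J_{ij}s_is_j)_{ij\in x}\big). \tag{7}$$

This law is supported on ground states.

Let $Z_n$ denote the planted spins at height $n$, and $Y_n$ the couplings of the tiles between heights $n-1$ and $n$. Given $Z_n$, the variables $(Z_{<n},Y_{\le n})$ are independent of $(Z_{>n},Y_{>n})$.

We may assume $\eta<1$. Set $\kappa=\eta/6$ and $r=\lfloor\kappa L\rfloor$. Group the planes into consecutive slabs $X_1,X_2,\dots$ of thickness $r$, the last possibly thinner, and let $n_j$ be the top height of $X_j$.

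A *pass* draws the slabs in order from

$$P(X_j\mid X_{<j},Y_{\le n_j+r}),$$

and fails if the conditioning event has probability zero. Let $Q(s\mid J)$ be the probability that a pass produces $s$. It is positive whenever $P(s\mid J)$ is.

By conditional independence, each step involves the last fixed plane and at most $2r$ further planes. A transfer matrix acting *horizontally* has at most $2^{2rL}$ states. We can therefore perform a pass, and evaluate $Q$ on its output, in time $2^{4rL}L^{O(1)}$.

### 2. Information in the distant couplings

**Lemma 3.** *The mean relative entropy $\mathcal D=\mathbb E\log[P(s^*\mid J)/Q(s^*\mid J)]$ is $o(L^2)$.*

*Proof.* For slab $j$, abbreviate $Y^-=Y_{\le n_j+r}$ and $Y^+=Y_{>n_j+r}$. Writing $I$ for mutual information, the chain rule and conditional independence give

$$
\mathcal D=\sum_jI(X_j;Y^+\mid X_{<j},Y^-)
\le\sum_jI(X_{\le j};Y^+\mid Y^-)
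=\sum_jI(Z_{n_j};Y^+\mid Y^-). \tag{8}
$$

A term vanishes when $Y^+$ is empty. In the other terms, the plane $n_j$ is at distance at least $r-1$ from the top and bottom of the box.

The open lattice is a restriction of the same ensemble on $\mathbb Z^3$, whose couplings we denote by $J_\infty$. Writing $\mathcal H$ for Shannon entropy, define

$$h=\inf_A\frac{\mathcal H(s_A^*\mid J_\infty)}{|A|},$$

where $A$ ranges over horizontal squares with an even number of sites per side. Each plane of the box is such a square, and conditioning cannot increase entropy. Hence

$$\mathcal H(Z_{n_j}\mid Y^-,Y^+)\ge\mathcal H(Z_{n_j}\mid J_\infty)\ge hL^2. \tag{9}$$

This step is unavailable for periodic boundaries.

Now fix $\varepsilon>0$. By the definition of $h$ and martingale convergence, there are a square $A$ and a finite distance $a$ such that

$$\mathcal H(s_A^*\mid\text{couplings within distance }a\text{ of }A)\le(h+\varepsilon)|A|.$$

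The infinite ensemble is invariant under translations by $(2,0,0)$, $(0,2,0)$ and $(1,1,1)$. For large $L$, we can therefore cover all but $O(L)$ sites of plane $n_j$ by disjoint equivalent copies of $A$, with all couplings within distance $a$ of each copy included in $Y^-$. Subadditivity gives

$$\mathcal H(Z_{n_j}\mid Y^-)\le(h+\varepsilon)L^2+O(L), \tag{10}$$

where the implied constant depends on $\varepsilon$ but not on $j$ or $L$.

Subtracting Eq. (9) from Eq. (10), each term in Eq. (8) is at most $\varepsilon L^2+O(L)$. The number of terms is $O(1/\kappa)$, and $\varepsilon$ is arbitrary. ∎

### 3. Resampling

Perform $m=2^{\lceil\kappa L^2\rceil}$ independent passes. Select one with probability proportional to $\rho(s)=P(s\mid J)/Q(s\mid J)$, giving failed passes weight zero. If all weights vanish, report failure. The unknown normalization in Eq. (7) cancels in this selection. The total time is $2^{5\kappa L^2}L^{O(1)}\le2^{\eta L^2}$.

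Fix $J$ and a configuration $s$ with $P(s\mid J)>0$. The weights $\rho_1,\dots,\rho_m$ of the passes are independent and have mean 1. By Jensen's inequality, $s$ is returned with probability

$$mQ(s\mid J)\,\mathbb E\frac{\rho(s)}{\rho(s)+\rho_2+\dots+\rho_m}\ge P(s\mid J)\frac{m}{\rho(s)+m}.$$

The total variation error is therefore at most the average of $\rho/(\rho+m)$ under $P(\cdot\mid J)$.

The inequality $z\log(1/z)\le1$ for $0<z\le1$ gives $\mathbb E[\log\rho(s^*)]_+\le\mathcal D+1$. We average the error over $J$, split at $\rho=\sqrt m$, and apply Markov's inequality. The mean error is at most

$$m^{-1/2}+\frac{2(\mathcal D+1)}{\kappa L^2},$$

which tends to zero by Lemma 3. ∎
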